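\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Life Time of Surface Patterns in the Limit of Fast Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pattern on a growing crystal is handed on from one monolayer to the next for a limited time. One-dimensional simulations have suggested that this life time diverges like $\log(D/F)$, with $D$ the diffusion constant and $F$ the deposition rate. We prove for the microscopic growth model that the asymptotic behaviour is different. For all patterns of bounded height, whatever their feature size, the life time stays bounded as $D/F\to\infty$. A staircase of suitable terrace width $r$, by contrast, decays according to the asymptotically exact law $1-\sqrt{t/t_*}$ with $t_*=r/(8\ln r)$. Its life time reaches the order $(D/F)^{1/10}/\ln(D/F)$ on arbitrarily large substrates, and $(D/F)^{1/6}/\ln(D/F)$ on a substrate of $r$ terraces.
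\end{abstract}

\maketitle

When a structured crystal surface is overgrown by molecular beam epitaxy, each completed monolayer carries an imperfect copy of the structure. The memory is passed on by the islands, which tend to nucleate above those of the preceding layer \cite{Somfai}. It is natural to ask how many layers a pattern can outlast, and whether faster surface diffusion can make this number arbitrarily large. We answer the second question for a one-dimensional substrate with irreversible attachment and without step edge barriers.

Kallabis and Wolf \cite{KW} simulated this case for ratios $D/F\le10^8$ of diffusion constant and deposition rate. They found an exponential decay with a life time $t_c\sim\log(D/F)$, and argued that features wider than $\ell_0=(D/F)^{1/3}$ survive best. Later simulations in two dimensions gave $t_c\sim(D/F)^{0.20}$, with indications of a crossover to a logarithm \cite{Westerhoff}. Simplified growth models on patterned substrates have been simulated as well \cite{Pian}. To our knowledge none of these laws has been derived.

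We show that the logarithmic increase must come to an end: no choice of feature size gives a pattern of bounded height a diverging life time. We then show that a staircase with terraces much {\em narrower} than $\ell_0$ lives for a power of $D/F$, and we calculate its decay curve. Both results are proved for the lattice model itself, without rate equations or coarse graining.

{\em Propagation probability.}
Let $h(x,t)$ be the height on a ring of $L$ sites. Time is measured in units of the monolayer time $1/F$, and we write $R=D/F$. The propagation probability of Ref.~\cite{KW} is
\be
p(t)=\Big\langle\prod_{s=1}^{t}\delta_{h(x,s),\,h(x,0)+s}\Big\rangle ,
\ee
averaged over sites and growth histories. Sites that contribute are called survivors. In order not to presuppose a decay law, we take as life time the first time $t_{1/2}$ at which $p\le1/2$. An exponential decay with $t_c\sim\log R$ would imply $p(t)\to1$ at every fixed $t$ for $R\to\infty$. Our results are the following.

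(A) {\em For every $H\ge0$ and $q>0$ there are $T$ and $R_0$ such that}
\be
\label{A}
p(T)\le q
\ee
{\em for all $R\ge R_0$, all $L\ge R^{1/2}$, and all patterns with $0\le h(x,0)\le H$.}

The pattern may depend on $R$. Thus (A) covers the flat surface and the periodic patterns of Ref.~\cite{KW} with any feature size. The proof also applies to the rough surfaces used there.

(B) {\em Let $h(x,0)=-\lfloor x/r\rfloor$, with $L=Nr$ and helical boundary conditions. If $r\to\infty$ and $t/t_*\to z>0$, then}
\be
\label{B}
p(t)\to1-\sqrt z,\qquad t_*=\frac{r}{8\ln r},
\ee
{\em in each of the following cases:}

(B1) {\em $r^2\le L\le r^\beta$ for a fixed $\beta\ge2$, $Lr^4\le R$, and $z<2/\beta$;}

(B2) {\em $r=\lfloor R^{1/10}\rfloor$ and $z<1/3$, uniformly in $L\ge r^2$.}

For $L=r^2$ and $r=\lfloor R^{1/6}\rfloor$, case (B1) gives the entire decay from $p=1$ to $p=0$, with $t_{1/2}\simeq\frac{3}{16}R^{1/6}/\ln R$. Case (B2) allows one to take $L\to\infty$ first, and gives
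\be
\label{half}
t_{1/2}\simeq\frac{5}{16}\,\frac{R^{1/10}}{\ln R}.
\ee

The next three sections prove (A), and the two after them prove (B).

{\em Model and elementary estimates.}
Atoms land on each site according to a Poisson process of rate 1. An adatom hops to either neighbouring column at rate $R$, until it has a lateral neighbour. Then it sticks for good. This is the model of Ref.~\cite{KW}, completed by the conventions that an atom also sticks when another one lands on it, and that the atoms of the initial pattern are immobile.

Let $g(x,t)$ be the height without the mobile atoms. It never decreases. An adatom in layer $k$ moves on sites with $g=k-1$. It cannot climb, and it sticks at once if it hops down. A {\em nucleation} is the creation of a new connected piece of some layer $\{x:g(x)\ge k\}$. It requires two adatoms to {\em meet}, i.e.\ to come within distance 1. Whenever two adatoms meet, at least one of them sticks.

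We equip each atom with an independent random walk, its {\em free path}, which it follows until it sticks. Its {\em range} is the largest distance from the landing site that it actually reaches. A {\em density} is an expected number divided by $L$. The letters $c,C$ denote positive constants independent of $R$, $L$, time and pattern. We take $R$ large and omit the rounding of lengths to integers.

Two atoms form a {\em $w$-pair} if the second lands within $2w+1$ of the landing site of the first, before the free path of the first has moved farther than $w$. That takes a mean time of order $w^2/R$, so per site and unit time
\be
\label{pairs}
\text{rate of $w$-pairs}\le Cw^3/R .
\ee
A nucleation between atoms of range at most $w$ stems from a $w$-pair. Equation (\ref{pairs}) corresponds to the familiar nucleation rate $w^4/R$ on a terrace of width $w$ \cite{Zeno,PC} and to the island distance $\ell=R^{1/4}$ \cite{KKW}. For point islands in a single layer the $w^4$ law was proved in Ref.~\cite{GW}. Here we need bounds that hold amid moving steps in all layers.

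For a lower bound we call two atoms a {\em seed} in an interval $J$ if they land in $J$ and their free paths meet before leaving $J$. The seed begins with the first landing and ends with the meeting. Seeds do not depend on the surface, but they force it to grow:

(S) {\em If $g\ge k-1$ on all of $J$ when a seed in $J$ begins, then $g\ge k$ somewhere in $J$ when it ends.}

Otherwise both atoms would follow their free paths in layer $k$ and meet without sticking.

Consider a box of $m\le\ell_0$ sites and duration $m^2/R$. With probability at least $c(m^3/R)^2$, two atoms land in its central half during the first half of the time. By diffusive scaling they then form a seed inside the box with probability at least $c$. Disjoint boxes are independent. For any large interval $J$, the mean time needed to complete a new seed is therefore at most
\be
\label{wait}
C\max\big(R/|J|^4,\ 1/\ell_0\big).
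\ee

Seeds also limit the life of an adatom. Take three successive periods of length $1/\ell_0=\ell_0^2/R$, and the interval $J$ of $\ell_0$ sites around the current position of the atom. With probability at least $c$, whatever the past, its free path visits all of $J$ in the first period, a seed occurs in $J$ in the second, and the path visits all of $J$ again in the third. By (S) the atom cannot remain mobile through all this. Hence it stays mobile longer than $n/\ell_0$ with probability at most $Ce^{-cn}$. By the Gaussian tail of the walk, the same bound holds for a range above $n\ell_0$. Atoms whose mobile time exceeds $\Lambda$ or whose range exceeds $w^*$, where
\be
\Lambda=\ell_0^{-1}\ln^2R,\qquad w^*=\ell_0\ln^2R,
\ee
are thus rarer than any power of $R$. They contribute negligibly to all densities and probabilities below, and we disregard them.

{\em Nucleation density.}
Fix $K\ge1$. Call an atom {\em far} if its range exceeds $K\ell$, and a nucleation far if it involves a far atom. We show that in any time interval $[t_0,t_0+1]$
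\be
\label{far}
\begin{split}
\text{density of far atoms sticking}&\le CK^{-1/2},\\
\text{density of far nucleations}&\le CK^{-1/2}/\ell .
\end{split}
\ee

Let $w=v\ell\le w^*$ with $v\ge1$. We count the atoms with range in $(w,2w]$, and the nucleations whose larger range lies there. Divide the ring into blocks of length between $w/4$ and $w/2$. An atom of this range visits all sites of some block $J$ while in its layer $k$. We charge the atom and its nucleation to $(J,k)$.

Let $\sigma$ be the first time $\ge t_0$ at which $g\ge k-1$ on all of $J$. Call $(J,k)$ {\em open} if $\sigma\le t_0+1$ and $g\le k-1$ on all of $J$ at time $\sigma-\Lambda$ (negative times are replaced by 0). A charged atom sticks no earlier than $\sigma$, and so lands no earlier than $\sigma-\Lambda$. When it lands, $g\le k-1$ on $J$. Hence only open $(J,k)$ are charged.

If $n$ layers are open for $J$, at least $(n-1)|J|$ atoms stick in $J$ during $[t_0-\Lambda,t_0+1]$. The density of all atoms sticking in this period is at most $1+2\Lambda$. The density of open $(J,k)$ is therefore at most $C/w$.

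Whether $(J,k)$ is open is known at time $\sigma$. Let $\sigma'$ be the earliest end of a seed in $J$ begun after $\sigma$. By (S) every charged atom lands before $\sigma'$. By (\ref{wait}) and $v\le R^{1/12}\ln^2R$, the conditional mean of $\sigma'-\sigma$ is at most $Cv^{-7/2}$. All atoms concerned, including nucleation partners, land within $7w$ of $J$. We distinguish two landing periods, classifying a nucleation by its older atom.

During $(\sigma,\sigma']$ on average at most $Cwv^{-7/2}$ atoms land in this region. Whether an atom lands in this period depends on the past, and whether it starts a pair depends on the future. By (\ref{pairs}) these atoms thus start on average at most $Cwv^{-7/2}w^3/R=Cv^{1/2}$ $2w$-pairs.

During $[\sigma-\Lambda,\sigma]$ at most $Cv^{1/2}$ atoms land in the region, and each is the older atom of at most one nucleation. Indeed, the number landing in a fixed window of length $2\Lambda$ is Poissonian with mean $\mu\le v^{1/2}R^{-1/25}$, and it reaches $n$ with probability at most $(e\mu/n)^n$. For large $C$ the bound therefore holds in all windows at once, except with a probability below $R^{-10}$. The exception is negligible by the Cauchy--Schwarz inequality.

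Multiplying by $C/w$, we obtain densities of at most $Cv^{-1/2}$ for the atoms and $Cv^{-1/2}/\ell$ for the nucleations. Summation over $v=K,2K,4K,\dots$ proves (\ref{far}).

Together with (\ref{pairs}), this bounds the density of all nucleations in a period of fixed length $\eta\le1$ by
\be
\label{all}
C\,(K^{-1/2}+K^3\eta)/\ell .
\ee
In particular it is at most $C/\ell$ per monolayer at all times.

{\em Patterns of bounded height.}
Sites are lost when a second layer nucleates on an island too early, a process familiar from Ref.~\cite{Tersoff}. We show that this happens to a fraction of the survivors which does not vanish for $R\to\infty$. Call $x$ {\em $a$-flat} if $g$ is constant on $[x-a,x+a]$. The main step is the following statement.

(G) {\em For $q,\delta\in(0,1]$ there are $q',\delta'>0$ with this property for all large $R$. Let $S$ be a set of $\delta\ell$-flat sites at time $t_0$, determined by the history up to $t_0$, with density at least $q$. Then at some nonrandom time before or at $t_0+1/2$, the sites of $S$ at which $g$ has risen by one and which are $\delta'\ell$-flat have density at least $q'$.}

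Put $b=\delta\ell/40$. Let $S_t$ consist of the sites of $S$ around which $g$ has not changed within distance $20b$ up to time $t$. A site drops out only if, within $40b$ of it, there is a nucleation or at least $20b$ atoms stick. By (\ref{all}) and Markov's inequality, the density lost up to $t_0+\eta$ is at most $C(K^{-1/2}+K^3\eta)$. Taking $K$ large and then $\eta\le1/2$ small, we keep the density of $S_{t_0+\eta}$ above $q/2$.

Now keep $\eta$ fixed, and let a new $K$ and a small $\epsilon$ be chosen later. Cut $[t_0,t_0+\eta]$ into slots of length $3\epsilon$. In at least one slot $[t,t+3\epsilon]$, both bounds (\ref{far}) hold with an extra factor $C\epsilon/\eta$. Take a block $B$ of $b$ sites at a uniformly random position, and let $U$ be the set of sites within $10b$ of $B$.

Consider the seeds that begin in $(t,t+\epsilon]$, end by $t+2\epsilon$ at a point $y\in B$, and stay within $b$ of $y$. Give each of them as weight the fraction of sites within $\delta'\ell$ of $y$ that belong to $S_t$, where $\delta'\ell\le b$. Let $Z$ be the total weight. These seeds are independent of $S_t$. By the box estimate and translation invariance, their mean number is the same for each $y$ and is at least $c\epsilon b^3/R$. Therefore
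\be
\langle Z\rangle\ge c\,q\delta^4\epsilon .
\ee
We now discard four events.

(i) The number $P$ of $K\ell$-pairs whose first atom lands within $3K\ell$ of $B$ during $[t-\Lambda,t+3\epsilon]$ is at least 2. Since $Z\le P$, this costs at most $\langle P(P-1)\rangle\le CK^8\epsilon^2+CK^7/\ell$ of $\langle Z\rangle$. The two terms come from disjoint pairs and from pairs sharing an atom. Outside this event $Z\le1$, so each further event costs at most its probability.

(ii) During the slot a far nucleation occurs in $U$, or more than $b/2$ far atoms stick in $U$. By the choice of the slot, this has probability at most $CK^{-1/2}\epsilon/\eta$.

(iii) More than $b/2$ other atoms stick in $U$ during the slot. They must have landed within $2K\ell$ of $B$ after $t-\Lambda$. If $K\epsilon\le c\delta$, the probability tends to zero by the law of large numbers.

(iv) One of the two sides of $B$ supplies fewer than $3\delta'\ell$ {\em feeders}. A feeder lands after $t+2\epsilon$ at a distance between $2b$ and $3b$ from $B$. Its free path crosses $B$ before time $t+3\epsilon$ and before getting farther than $4b$ from $B$. The number of feeders on each side is Poissonian with mean at least $cb\epsilon$. If $\delta'$ is a small multiple of $\delta\epsilon$, the probability of (iv) tends to zero.

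What remains of $\langle Z\rangle$ is at least
\be
\label{left}
\epsilon\,\big(cq\delta^4-CK^{-1/2}/\eta-CK^8\epsilon\big)-o(1).
\ee
Choosing first $K$ large and then $\epsilon$ small, we make this exceed a positive number independent of $R$.

Suppose that $Z>0$ and none of (i)--(iv) occurs. Then $U$ is flat at time $t$. At most $b$ atoms stick in $U$ during the slot, and only the seed can nucleate there. Steps from outside advance at most $b$ into $U$, so the seed does create an island at $y$. This island stays within $b$ of $y$ and has a flat top. Every feeder must stick before passing $y$, and can do so only at the edge of the island on its own side.

At time $t+3\epsilon$ all sites within $\delta'\ell$ of $y$ have thus risen by one and are $\delta'\ell$-flat. At least $Z\delta'\ell$ of them belong to $S$. Since $|U|\le\ell$, the density of such sites is at least $\delta'$ times (\ref{left}). This proves (G).

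Applied twice, (G) shows that a density $q''(q,\delta)>0$ of the sites of $S$ rises by at least {\em two} layers within one monolayer time. For the flat surface this already gives $p(1)\le1-q''$ for all large $R$.

To obtain (A), suppose that $p(T)\ge3q$ with $T\ge2H+4$. At an integer time $s$ with $H<s<T$, the survivors have heights between $s$ and $s+H$. We may ignore those carrying an adatom, whose density tends to zero. A survivor that is not $\delta\ell$-flat lies within $\delta\ell$ of an edge of one of the layers $s,\dots,s+H+1$. Let $e_s$ be the density of these edges at time $s$.

These layers were initially empty, and only a nucleation increases their number of edges, by two. Each nucleation matters for at most $H+2$ values of $s$, so (\ref{all}) gives
\be
\label{edges}
\sum_{H<s<T}e_s\le C(H+2)T/\ell .
\ee
Hence $e_s\le4C(H+2)/\ell$ for at least $T/4$ values of $s$. With $\delta=cq/(H+2)$, the $\delta\ell$-flat survivors have density at least $q$ at each of these times, and therefore $p(s)-p(s+1)\ge q''$. Summing, we find $T\le4/q''$. This bound depends only on $q$ and $H$. As $q$ is arbitrary, (A) follows.

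A rough pattern prepared by depositing a fixed number $t_0$ of monolayers on a flat substrate is treated in the same way. One discards the sites higher than $H$, whose density is at most $t_0/H$, and replaces $T$ by $T+t_0$ on the right of (\ref{edges}).

{\em Staircase patterns.}
A staircase escapes this argument because its steps need not be renewed by nucleation. We first prove (B1). Constants may now depend on $z$ and on a small parameter $\epsilon$.

Let terrace $j$, of height $-j$, consist of the sites $X_j\le x<X_{j+1}$. Its width is $w_j=X_{j+1}-X_j$, and $X_j(0)=jr$. Consider the step process in which each atom is incorporated instantly where its free path first reaches $X_j$ or $X_{j+1}$. Let $\rho$ be the first time at which some width reaches 1 or $2r$.

By (\ref{pairs}), the mean number of $3r$-pairs up to time $t$ is at most $CLtr^3/R\le C/\ln r$. If there is none, every atom landing before $\rho$ sticks before another one lands on the same or an adjacent terrace. The true surface then follows the step process, apart from atoms still under way. These affect a given site at one of the times $1,\dots,t$ with probability at most $Ctr^3/R\to0$. It suffices to study the step process, provided that $\rho>t$ with probability tending to one, as we show below.

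An atom landing at $X_j+i$ reaches $X_{j+1}$ first with probability $i/w_j$. Step $j$ therefore advances by one site at the rate
\be
\lambda_j=\frac{w_j+1}{2}+\frac{w_{j-1}-1}{2}=\frac{X_{j+1}-X_{j-1}}{2}.
\ee
This is the classical linear step flow law \cite{Steps}, here with its exact shot noise. For $u_j(s)=X_j(s)-jr-rs$ we get $du=Au\,ds+dM$, where $(Au)_j=(u_{j+1}-u_{j-1})/2$. The martingale $M_j$ is the number of jumps of step $j$ minus $\int\lambda_j\,ds$, and $\lambda_j=r+(Au)_j\le2r$. Thus
\be
\label{duhamel}
u(s)=\int_0^se^{(s-s')A}\,dM(s').
\ee
After $\rho$ we continue the $M_j$ with the constant rates $\lambda_j=r$ and define $u$ by (\ref{duhamel}).

The matrix $A$ is antisymmetric with norm at most 1, so $e^{sA}$ is orthogonal. Its entries are sums of Bessel functions, $\sum_mJ_{k-j+mN}(s)$. We use the bounds $|J_n(s)|\le0.79\,s^{-1/3}$ \cite{Landau} and $|J_n(s)|\le(s/2)^{|n|}/|n|!$. Since $t\ll N$, they give
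\be
\label{kernel}
|(e^{sA})_{jk}|\le Cs^{-1/3},\qquad0<s\le t .
\ee

The noise depends on the state, but the displacements are Gaussian far into their tails. Let $Y$ be a sum of one or two terms $\pm u_j(s)$ with $s\le t$. Write $Y=\int_0^t\psi\cdot dM$ and put $V=r\int_0^t\|\psi\|^2ds$, with the Euclidean norm. We claim that, uniformly in $Y$ and in $|\alpha|\le C\ln r/r$,
\be
\label{mgf}
\langle e^{\alpha Y}\rangle=(1+o(1))\,e^{\alpha^2V/2}.
\ee

For counting processes with bounded rates one has $\langle e^{\alpha Y-\Psi}\rangle=1$, where
\be
\Psi=\int_0^t\sum_k\big(e^{\alpha\psi_k}-1-\alpha\psi_k\big)\lambda_k\,ds .
\ee
Since $\|\psi\|\le2$, expanding the exponential gives
\be
|\Psi-\alpha^2V/2|\le\alpha^2\Delta+o(1),\quad
\Delta=\int_0^t|\psi^2\cdot Au|\,ds ,
\ee
where $\psi^2$ has the components $\psi_k^2$. For a unit vector $\phi$, the same identity applied to $\phi\cdot u(s)$ with $\alpha=\pm1/r$ yields $\langle e^{|\phi\cdot u(s)|/r}\rangle\le2e$. By Jensen's inequality $\langle e^{\Delta/(rm)}\rangle\le2e$, where $m=\int_0^t\|\psi^2\|ds$. From (\ref{kernel}) we have $m\le Ct^{2/3}$, and so $\alpha^2rm\le Cr^{-1/3}\ln^2r$.

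Hence $\Psi=\alpha^2V/2+o(1)$ outside an event of probability at most $2e\exp(-r^{1/6})$. Moreover $0\le\Psi\le C\ln r$ always holds, also for $2\alpha$, so that $\langle e^{2\alpha Y}\rangle\le r^C$. By Cauchy--Schwarz the exceptional event contributes $o(1)$ to both $\langle e^{\alpha Y}\rangle$ and $\langle e^{\alpha Y-\Psi}\rangle$. This proves (\ref{mgf}).

We can now control $\rho$. The width fluctuation $u_{j+1}(s)-u_j(s)$ has $V=2rs$. By (\ref{mgf}) and Chernoff's inequality, its modulus exceeds $(1-\epsilon)r$ with probability at most
\be
3e^{-(1-\epsilon)^2r/(4t)}=r^{-2(1-\epsilon)^2/z+o(1)} .
\ee
Apply this to all terraces on a time grid of spacing $\epsilon/10$, which makes at most $Cr^\beta$ cases. Between grid times a step advances by more than $\epsilon r/2$ only with probability $e^{-cr}$. Since $z<2/\beta$, a small $\epsilon$ gives $\mathrm{Prob}(\rho\le t)\to0$.

A site $0\le x<r$ has height $s$ at time $s$ precisely if $X_{-s}(s)\le x<X_{1-s}(s)$. The survivors on this terrace are therefore the sites with
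\be
\label{window}
\max_{0\le s\le t}u_{-s}(s)\le x<r+\min_{0\le s\le t}u_{1-s}(s),
\ee
where $s$ runs over integers. Pattern decay has become an extreme value problem. We show that both extremes behave like those of independent variables, as is known for weakly correlated Gaussian sequences \cite{Berman}.

Let $Y_s$ denote either $u_{-s}(s)$ or $-u_{1-s}(s)$. Then $V_s=rs$, and $\sqrt{2rt\ln r}\simeq r\sqrt z/2$. By (\ref{mgf}), each $Y_s$ exceeds $(1+\epsilon)\sqrt{2rt\ln r}$ with probability at most $2r^{-(1+\epsilon)^2}$. As $t<r$, with probability tending to one none of them does.

For the converse we use the standard truncated second moment method. Choose $n\ge r^{1-2\epsilon}$ integer times in $[(1-\epsilon)t,t]$, at least $r^\epsilon$ apart. Fix $\alpha>0$ by $\alpha^2rt=2(1-5\epsilon)\ln r$, and put
\be
\zeta_s=e^{\alpha Y_s-\alpha^2V_s/2}\;\mathbf 1\{|Y_s-\alpha V_s|\le\epsilon\alpha V_s\}.
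\ee
Equation (\ref{mgf}) at $(1\pm\epsilon)\alpha$ shows that the indicator removes at most $3e^{-\epsilon^2\alpha^2V_s/2}$ from the mean. Thus $\langle\zeta_s\rangle\to1$. Since $\zeta_s\le r^{1-3\epsilon}$, we also have $\langle\zeta_s^2\rangle=o(n)$.

For $s\ne s'$, orthogonality and (\ref{kernel}) show that $Y_s+Y_{s'}$ has $V=V_s+V_{s'}+O(rt\,r^{-\epsilon/3})$. Hence $\langle\zeta_s\zeta_{s'}\rangle\le1+o(1)$ by (\ref{mgf}). It follows that
\be
\mathrm{Prob}\Big(\sum_s\zeta_s>0\Big)\ge
\frac{\langle\sum_s\zeta_s\rangle^2}{\langle(\sum_s\zeta_s)^2\rangle}\to1 .
\ee
On this event some $Y_s$ is at least $(1-\epsilon)^2\sqrt{1-5\epsilon}\,\sqrt{2rt\ln r}$.

As $\epsilon$ is arbitrary, $\max_sY_s/r\to\sqrt z/2$ in probability. By (\ref{window}) the terrace loses this fraction of its sites at either end. All terraces are equivalent, so (B1) is proved.

The staircase can also carry a relief. In case (B1), displace the steps initially by $u_j(0)=\lfloor ar\cos\omega j\rfloor$, with $\omega N$ a multiple of $2\pi$. This modulates the height by about $a$ monolayers. It adds to (\ref{duhamel}) the term $ar\cos(\omega j+s\sin\omega)+O(\sqrt t)$, where the error is due to rounding. If $a\omega\ln r\to0$, widths and rates change by $o(r/\ln r)$, so $\Psi$ changes by $o(1)$. If also $at\omega^3\to0$, the additional shift of step $j-s$ at time $s$ from the initial position of step $j$ is $o(r)$. Then (\ref{B}) is unchanged. An example is $\omega\simeq r^{-1/2}$ with the diverging amplitude $a=r^{1/4}$.

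{\em Large substrates.}
On a very large substrate, nucleations and step collisions do occur somewhere. To prove (B2) we show that their influence spreads too slowly to matter. Let $r=\lfloor R^{1/10}\rfloor$. For $L\le r^6$ the claim is (B1) with $\beta=6$. For $L>r^6$, compare the system with a ring of $r^6$ sites, using the same atoms and free paths on the stretch $|x|<r^6/2$.

With probability tending to one, uniformly in $L$, three properties hold up to time $t$. First, on the small ring $g$ remains a staircase with widths below $3r$. Second, all atoms visiting the stretch in either system obey the bounds $\Lambda$ and $w^*$; the exponential tail of the range takes care of distant landing sites. Third, no box of $4w^*$ sites and duration $2\Lambda$ in the stretch receives more than $n=\ln^5R$ atoms, the mean being $8\ln^4R$.

Suppose that the two systems, including their adatoms, agree on an interval $I\subset[-r^6/4,r^6/4]$ at the start of a period of length $\Lambda$. During this period, in either system, at most $n$ atoms move within $w^*$ of a given end of $I$. So $g$ rises there by at most $n$. Apart from its last hop, an atom in layer $k$ can then only visit sites whose height at the start was between $k-1-n$ and $k-1$. Inside $I$ these make up at most $n+1$ terraces.

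The atoms of both systems together thus visit at most $Cn^2r\ll w^*$ sites of this part of $I$. Within $Cn^2r$ of either end of $I$ there is consequently a site that no atom visits in either system. Nothing crosses these two sites and their heights stay fixed. Between them the two systems evolve identically throughout the period.

Starting from $I=[-r^6/4,r^6/4]$, the interval of agreement shrinks up to time $t$ by at most
\be
Cn^2rt/\Lambda\le Cr^{16/3}\ln^8R\ll r^6 .
\ee
The sites $0\le x<r$ therefore have the same history in both systems. By periodicity they determine $p(t)$. This proves (B2), and $z=1/4$ gives (\ref{half}).

{\em Conclusions and outlook.}
We have proved that in one dimension fast diffusion cannot make a pattern of bounded height live arbitrarily long. The terraces widen with $D/F$ just enough to keep early nucleation of the next layer a finite risk. The logarithmic increase observed in Ref.~\cite{KW} is therefore a crossover, and the gain from features wider than $\ell_0$ remains bounded. A diverging life time requires a growing height range. Staircases realize it, with a power of $D/F$ and a square root decay in place of the exponential one.

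Both results are asymptotic. They do not conflict with the data for $D/F\le10^8$, and the power law (\ref{half}) becomes large only far beyond that range. Our proof does not give the saturation value of the life time, which would be worth measuring in a model with deterministic steps and random nucleation \cite{Zeno,Somfai}.

We do not claim that the exponents $1/6$ and $1/10$ are optimal. Balancing the shot noise time $r$ against the time $R/r^4$ between nucleations on a terrace suggests $1/5$, but we have no proof of this. Two-dimensional substrates remain open. So does the effect of step edge barriers, which equalize the terrace widths but make step flow metastable against mound formation \cite{Meta}.

\end{document}
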